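\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bX}{\mathbf{X}}

\title{A Short Proof that Random Reed--Solomon Codes Correct Permutations, Insertions, and Deletions over Polynomial-Size Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an adversary who reorders the symbols of a Reed--Solomon codeword and then makes insertion-deletion (insdel) errors. Zhang, Sun, Zhang and Ge (2026) proved that a random Reed--Solomon code of length $n$ and dimension $k=Rn$ withstands $(1-\epsilon)n-2k+1$ such errors over a polynomial-size field of large characteristic. We give a short, self-contained proof of their theorem. Two determinants are shown to be nonzero by evaluating each at one explicit point, and a count of monomials then replaces the whole faulty index analysis. The proof needs no assumption on the characteristic, and it lowers the field size to $O_{R,\epsilon}(n^{3+4R/\epsilon})$.
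\end{abstract}

\begin{IEEEkeywords}
Reed--Solomon code, insertion-deletion code, permutation channel, footprint bound.
\end{IEEEkeywords}

\section{Introduction}

Reed--Solomon (RS) codes~\cite{RS60} have the best possible distance against substitutions and erasures. Insertion-deletion (insdel) errors are harder to handle, because the receiver no longer knows which evaluation point produced which symbol. Here the benchmark is the half-Singleton bound~\cite{CGHL23}, by which an $[n,k]$ linear code corrects at most $n-2k+1$ insdel errors.

Con, Shpilka, and Tamo~\cite{CST23} showed that RS codes meet this bound over fields of exponential size. Con, Guo, Li, and Zhang~\cite{CGLZ25} came within $\epsilon n$ of it over fields of linear size, using the faulty index method that originates in list decoding~\cite{GZ23}. Their proof was recently simplified by Verma, Hollanti, and Tajeddine~\cite{VHT26}, who reveal the relevant linear equations in an order in which each one contains a new evaluation point.

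Motivated by an anonymous form of Shamir's secret sharing~\cite{Shamir79}, Con~\cite{Con25} allowed the adversary to permute the codeword first, and proved that the half-Singleton bound is still attained over very large fields. Zhang, Sun, Zhang and Ge~\cite{ZSZG26} then obtained polynomial-size fields at the price of an $\epsilon n$ gap. Their proof takes Con's rank criteria as input and extends them to rectangular matrices. It then runs a faulty index algorithm on each of two families of matrices and balances the two failure probabilities. The simplification of~\cite{VHT26} does not apply directly: after a permutation the equations can form cycles, and the last equation of a cycle contains no new point.

In this paper, we prove the main theorem of~\cite{ZSZG26} from scratch, in a somewhat stronger form. Table~\ref{tab:comparison} lists the parameters.

\begin{table}[t]
\centering
\small
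\begin{tabular}{|c|c|c|c|}
\hline
Setting & Alphabet size & Restriction on the field & Reference\\ \hline
Ordinary insdel, $\epsilon$-gap & $n+2^{4/\epsilon}(k-1)$ & none & \cite{VHT26}\\ \hline
Perm.-insdel, exact & $O\big(\big(\binom{n}{2k-1}(2k)!\big)^2\big)$ & $q$ prime & \cite{Con25}\\ \hline
Perm.-insdel, $\epsilon$-gap & $O_{R,\epsilon}(n^{C_2})$, $C_2>4+6R/\epsilon$ & $\operatorname{char}(\F_q)>2k-1+\epsilon n$ & \cite{ZSZG26}\\ \hline
Perm.-insdel, $\epsilon$-gap & $O_{R,\epsilon}(n^{3+4R/\epsilon})$ & none & Theorem~\ref{thm:informal}\\ \hline
\end{tabular}
\caption{Sufficient field sizes for RS codes. The number of errors is $n-2k+1$ in the exact setting and $\epsilon n$ fewer in the others.}
\label{tab:comparison}
\end{table}

\subsection{Our results}

By a \emph{random} RS code we mean one whose evaluation vector is uniform among the $n$-tuples over $\F_q$ with no repeated entry.

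\begin{thm}[Details in Theorem~\ref{thm:formal}]\label{thm:informal}
Let $R,\epsilon\in(0,1)$ satisfy $2R+\epsilon<1$. There is a constant $C=C(R,\epsilon)$ such that, for $k=Rn$ and every prime power $q\ge Cn^{3+4R/\epsilon}$, a random $[n,k]$ RS code over $\F_q$ is robust against the $((1-\epsilon)n-2k+1)$-permutation-insdel adversary with probability at least $1-2^{-n+1}$.
\end{thm}

This contains the theorem of~\cite{ZSZG26} for every $n$, including its explicit constants; see Remark~\ref{rmk:compare}.

The proof has two steps. A failure of the code gives a system of equations $f(\alpha_i)=g(\alpha_j)$ with $f\ne g$. First, we show that any $2k-1$ of these equations force a nonzero polynomial to vanish at the evaluation points. Second, the $\epsilon n$ spare equations let us choose this polynomial so that it avoids any given small set of variables, and a count of monomials shows that the common zeros of such polynomials are exponentially rare. The count does not depend on where the polynomials come from, so a single probability estimate covers all cases.

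Several ingredients come from earlier work. The $\mathbf V$-matrix is due to~\cite{CST23}. Summing over cycles, the $\mathbf A$-matrix, and the case distinction by the number of cycles are due to Con~\cite{Con25}, and Lemma~\ref{lem:V} is a direct proof of his Proposition~4. We use the unnormalized $\mathbf A$-matrix of~\cite{ZSZG26}, where its determinant is also treated by specialization. Spending the spare equations to avoid a few variables is the idea of~\cite{GZ23,CGLZ25}. The monomial count is the classical footprint bound~\cite{GH00}, applied as in algebraic proofs of the Sauer--Shelah lemma~\cite{ARS02}. For generic real matrices, a related uniqueness theorem for $2k$ unlabeled measurements appears in~\cite{UHV18}. Our contribution consists of the explicit evaluation points in Lemmas~\ref{lem:V} and~\ref{lem:A} and the use of the footprint bound in place of faulty indices.

\subsection{Organization}
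Section~\ref{sec:prelim} fixes the terminology and proves the counting lemma. Sections~\ref{sec:V} and~\ref{sec:A} treat the two determinants, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:informal}. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Reed--Solomon codes}

We write $[n]=\{1,\dots,n\}$ and $\bX=(X_1,\dots,X_n)$. Throughout, $1\le k\le n\le q$, and $f,g,h$ denote polynomials in $\F_q[x]$ of degree less than $k$. For $\ba=(\alpha_1,\dots,\alpha_n)\in\F_q^n$ with distinct entries, the code $\RS_{n,k}(\ba)$ consists of all words $(f(\alpha_1),\dots,f(\alpha_n))$.

\subsection{Permutation-insdel errors and patterns}

\begin{defn}[\cite{Con25}]
The \emph{$t$-permutation-insdel adversary} reorders a codeword in any way and then inserts or deletes at most $t$ symbols in total. A code is \emph{robust} against it if no word can be obtained in this way from two different codewords.
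\end{defn}

We record the positions at which two codewords agree as a directed graph.

\begin{defn}
A \emph{pattern} is a set $E\subseteq[n]\times[n]$ of arcs, no two of which have the same tail or the same head. Its \emph{bad set} $Z(E)$ consists of all $\ba\in\F_q^n$, with repeated entries allowed, for which some pair $f\ne g$ satisfies
\begin{equation}\label{eq:system}
f(\alpha_i)=g(\alpha_j)\qquad\text{for all }(i,j)\in E.
\end{equation}
\end{defn}

There are $\binom n\ell^2\ell!$ patterns with $\ell$ arcs, and $E'\subseteq E$ implies $Z(E)\subseteq Z(E')$. The graph $([n],E)$ is a disjoint union of directed cycles and directed paths, where a path may be a single vertex. We call a cycle a \emph{loop} if it has one vertex, and \emph{long} otherwise.

\begin{lemma}[cf.~\cite{Con25}]\label{lem:reduction}
If $\RS_{n,k}(\ba)$ is not robust against the $(n-\ell)$-permutation-insdel adversary, then $\ba\in Z(E)$ for some pattern $E$ with $\ell$ arcs.
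\end{lemma}

\begin{proof}
For some $f\neq g$, suitable reorderings of the two codewords are at most $2(n-\ell)$ insdel errors apart. They therefore have a common subsequence of length $\ell$. For each term of this subsequence, put $(i,j)$ into $E$, where $i$ and $j$ are its original positions in the codewords of $f$ and $g$.
\end{proof}

\subsection{The footprint bound}

The following lemma is our only tool for bounding the size of a bad set.

\begin{lemma}\label{lem:footprint}
Let $Z\subseteq\F_q^n$, $r\in[n]$, and $d\ge1$. Suppose that for every $S\subseteq[n]$ with $|S|<r$, some nonzero polynomial $P_S\in\F_q[X_i:i\notin S]$ of degree at most $d$ in each variable vanishes on $Z$. Then
\[
|Z|\le\binom nr d^{\,r}q^{\,n-r}.
\]
\end{lemma}

\begin{proof}
Order the monomials lexicographically. Call a monomial \emph{standard} if, as a function on $Z$, it is not a linear combination of smaller monomials. Every function $Z\to\F_q$ is given by a polynomial, and the order is a well-order, so the standard monomials span all functions on $Z$. Hence there are at least $|Z|$ of them.

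If $P\ne0$ vanishes on $Z$, then so does its product with any monomial. Thus no standard monomial is divisible by the leading monomial of $P$.

Let $M=X_1^{e_1}\cdots X_n^{e_n}$ be standard. Taking $P=X_i^q-X_i$ shows that $e_i<q$ for all $i$. Let $S=\{i:e_i<d\}$. If $|S|<r$, then every monomial of $P_S$ divides $M$, which is impossible. So at least $r$ exponents of $M$ are less than $d$, and there are at most $\binom nr d^rq^{n-r}$ choices for $M$.
\end{proof}

\section{Reaching Polynomial Alphabet Size}

In this section, we supply the polynomials required by Lemma~\ref{lem:footprint}. A \emph{witness} for a pattern $E$ is a nonzero polynomial in $\F_q[\bX]$ that vanishes on $Z(E)$, has degree at most $2k$ in each variable, and involves $X_i$ only if $i$ is an endpoint of an arc of $E$.

We show that every pattern with $2k-1$ arcs has a witness. It will be the determinant of a square homogeneous linear system. To prove that the determinant is a nonzero polynomial, it is enough to find one point $\bb\in\F_q^n$ at which the system has only the zero solution. This point need not have distinct entries, and we take all its entries from a fixed list of $k$ distinct elements $p_1,\dots,p_k\in\F_q$.

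\subsection{Few cycles: the $\mathbf V$-matrix}\label{sec:V}

\begin{lemma}\label{lem:V}
Every pattern $E$ with $2k-1$ arcs and at most $k$ cycles has a witness.
\end{lemma}

\begin{proof}
Subtracting $g(0)$ from both $f$ and $g$, we may require $g(0)=0$ in~\eqref{eq:system}. This makes~\eqref{eq:system} a system of $2k-1$ equations in $2k-1$ unknown coefficients. Its matrix is $\mathbf V(\ba)$, where $\mathbf V(\bX)$ has the rows
\[
(1,\,X_i,\,\dots,\,X_i^{k-1},\,-X_j,\,\dots,\,-X_j^{k-1}),\qquad (i,j)\in E.
\]
So $\det\mathbf V$ vanishes on $Z(E)$. Each variable occurs in at most two rows and hence has degree at most $2k-2$ in $\det\mathbf V$. It remains to find $\bb$ with $\det\mathbf V(\bb)\ne0$.

Let $E$ have $s$ loops and $c$ long cycles, and put $m=k-c$. Then $s\le m$ by assumption, and $m\ge1$ because $2c\le2k-1$. Assign a value $\beta_i$ to each vertex $i$ as follows.
\begin{itemize}
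\item[1.] Mark one vertex on each long cycle, and give the marked vertices the values $p_{m+1},\dots,p_k$.
\item[2.] Give the loop vertices the values $p_1,\dots,p_s$.
\item[3.] Removing these $c+s$ vertices leaves disjoint paths with $2k-1-2c-s=2m-s-1$ arcs in total. This is also the number of steps in the sequence
\[
p_1,\ p_2,\ \dots,\ p_s,\quad p_{s+1},\ p_{s+1},\quad p_{s+2},\ p_{s+2},\quad\dots,\quad p_m,\ p_m .
\]
Lay the paths along this sequence, one arc per step, starting each path at the term where the previous one ended. Give each vertex the term on which it lies.
\end{itemize}

Let $(f,g)$ solve the system at $\bb$. The loops and the steps $p_a\to p_a$ give $f(p_a)=g(p_a)$ for all $a\le m$. The steps $p_a\to p_{a+1}$ give $f(p_a)=g(p_{a+1})$ for all $a<m$. Hence $f$ and $g$ take a single common value $\lambda$ on $\{p_1,\dots,p_m\}$.

A marked vertex $v$ lies on arcs $(u,v)$ and $(v,w)$ with $u$ and $w$ unmarked. Thus $\beta_u,\beta_w\in\{p_1,\dots,p_m\}$, and
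\[
g(\beta_v)=f(\beta_u)=\lambda,\qquad f(\beta_v)=g(\beta_w)=\lambda .
\]
So $f$ and $g$ equal $\lambda$ at all $k$ points $p_1,\dots,p_k$, and both are the constant $\lambda$. Since $g(0)=0$, we get $f=g=0$.
\end{proof}

\begin{exam}
Take $k=4$, and let $E$ consist of the cycle $1\to2\to3\to1$, a loop at $4$, and the paths $5\to6\to7$ and $8\to9$. Here $c=s=1$ and $m=3$. Marking vertex $1$, we set $\beta_1=p_4$ and $\beta_4=p_1$. Laying the three remaining paths along $p_1,p_2,p_2,p_3,p_3$ gives
\[
(\beta_2,\beta_3)=(p_1,p_2),\qquad(\beta_5,\beta_6,\beta_7)=(p_2,p_2,p_3),\qquad(\beta_8,\beta_9)=(p_3,p_3).
\]
The seven equations become $f(p_4)=g(p_1)=f(p_1)=g(p_2)=f(p_2)=g(p_3)=f(p_3)$ and $f(p_2)=g(p_4)$.
\end{exam}

\subsection{Many cycles: the $\mathbf A$-matrix}\label{sec:A}

\begin{lemma}\label{lem:A}
Every pattern $E$ with $2k-1$ arcs and more than $k$ cycles has a witness.
\end{lemma}

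\begin{proof}
At most $k-1$ cycles are long, so we can choose $k$ cycles, with vertex sets $K_1,\dots,K_k$, of which the first is a loop. Summing~\eqref{eq:system} around each of them shows that $h=f-g$ satisfies
\begin{equation}\label{eq:sums}
\sum_{i\in K_a}h(\alpha_i)=0\qquad\text{for all }a\in[k].
\end{equation}
This is a square system in the coefficients of $h$. Its matrix is $\mathbf A(\ba)$, where $\mathbf A(\bX)=\big(\sum_{i\in K_a}X_i^{\,b-1}\big)_{a,b\in[k]}$. So $\det\mathbf A$ vanishes on $Z(E)$. Each variable occurs in at most one row and hence has degree at most $k-1$ in $\det\mathbf A$.

Define $\bb$ by giving one vertex of each $K_a$ the value $p_a$, and all other vertices the value $p_1$. At $\bb$, the first equation of~\eqref{eq:sums} reads $h(p_1)=0$, and the $a$-th then reduces to $h(p_a)=0$. Thus $h=0$, and $\det\mathbf A(\bb)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:informal}}\label{sec:proof}

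The witnesses and the footprint bound together give the following estimate.

\begin{prop}\label{prop:probability}
Let $k,r,\ell$ be positive integers with $2k-1+2(r-1)\le\ell\le n$, and let $q\ge n^2$. The probability that a random code $\RS_{n,k}(\ba)$ over $\F_q$ is not robust against the $(n-\ell)$-permutation-insdel adversary is at most
\[
2\binom n\ell^2\ell!\,\binom nr\left(\frac{2k}{q}\right)^r .
\]
\end{prop}

\begin{proof}
Fix a pattern $E$ with $\ell$ arcs. A set $S$ of fewer than $r$ vertices meets at most $2(r-1)$ arcs, so some $E'\subseteq E$ with $2k-1$ arcs avoids $S$. By Lemma~\ref{lem:V} or Lemma~\ref{lem:A}, the pattern $E'$ has a witness. This witness vanishes on $Z(E)\subseteq Z(E')$ and involves no $X_i$ with $i\in S$. Lemma~\ref{lem:footprint} therefore gives $|Z(E)|\le\binom nr(2k)^rq^{n-r}$.

At least $q^n-\binom n2q^{n-1}\ge q^n/2$ vectors in $\F_q^n$ have distinct entries, so $\Pr[\ba\in Z(E)]\le2\binom nr(2k/q)^r$. Now apply Lemma~\ref{lem:reduction} and sum over the $\binom n\ell^2\ell!$ patterns.
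\end{proof}

\begin{thm}\label{thm:formal}
Let $R,\epsilon\in(0,1)$ satisfy $2R+\epsilon<1$, and let $n$ and $k=Rn$ be positive integers. Put $L=(2R+\epsilon)n$, and let $q$ be any prime power with
\[
q\ \ge\ q_0:=2k\cdot2^{8/\epsilon}\,L^{2+4R/\epsilon}.
\]
Then, with probability at least $1-2^{-n+1}$, a random code $\RS_{n,k}(\ba)$ over $\F_q$ is robust against the $((1-\epsilon)n-2k+1)$-permutation-insdel adversary.
\end{thm}

\begin{proof}
Take $\ell=\lceil2k-1+\epsilon n\rceil$ and $r=\lceil\epsilon n/2\rceil$, so that $n-\ell=\lfloor(1-\epsilon)n-2k+1\rfloor$. We have
\[
2k-1+2(r-1)\le\ell\le L<n\qquad\text{and}\qquad q\ge2^{8/\epsilon}(\epsilon n)^2\ge n^2,
\]
so Proposition~\ref{prop:probability} applies. Moreover,
\[
\left(\frac q{2k}\right)^{r}\ge\left(2^{8/\epsilon}L^{2+4R/\epsilon}\right)^{\epsilon n/2}=16^nL^L .
\]
Each binomial coefficient is at most $2^n$, and $\ell!\le L^L$. Hence the failure probability is at most $2\cdot8^nL^L/(16^nL^L)=2^{-n+1}$.
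\end{proof}

Since $q_0$ is a constant multiple of $n^{3+4R/\epsilon}$, this proves Theorem~\ref{thm:informal}.

\begin{rmk}\label{rmk:compare}
The explicit form of the theorem in~\cite{ZSZG26} has the same conclusion. It assumes $\operatorname{char}(\F_q)>2k-1+\epsilon n$ and $q\ge n+C_1n^{C_2}$. Write $D=9R^2+10R\epsilon+3\epsilon^2$ and $\theta=\sqrt D-3R-\epsilon$, which is $\epsilon-\rho$ in the notation there. The constants satisfy
\[
C_1\ge2R\cdot2^{6/\theta}(2R+\epsilon)^{(4R+2\epsilon)/\theta},\qquad
C_2=\frac{3R+3\epsilon+\sqrt D}{\epsilon}=2+\frac{4R+2\epsilon}{\theta}.
\]
From $(3R+\epsilon)^2<D<(3R+7\epsilon/4)^2$ we get $0<\theta<3\epsilon/4$. As $L\ge1$, it follows that
\[
C_1n^{C_2}\ge2kn\cdot2^{6/\theta}L^{(4R+2\epsilon)/\theta}\ge n\,q_0 .
\]
So every field allowed in~\cite{ZSZG26} is also allowed in Theorem~\ref{thm:formal}.
\end{rmk}

\begin{rmk}
With $r=1$ and $\ell=2k-1\le n$, Proposition~\ref{prop:probability} also recovers Con's existence theorem~\cite{Con25}, in every characteristic. Namely, some RS code is robust against the $(n-2k+1)$-permutation-insdel adversary whenever $q>4kn\binom n{2k-1}^2(2k-1)!$.
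\end{rmk}

\section{Concluding Remarks}\label{sec:conclusion}

The robustness of random RS codes against permutation-insdel errors follows from two determinant evaluations and one count of monomials. We end with two questions, both also raised in~\cite{ZSZG26}.
\begin{itemize}
\item[1.] \emph{The optimal exponent.} The lower bound in~\cite{ZSZG26} is $q=\Omega(n^{(2R+\epsilon)/(R+\epsilon)})$. Its exponent is below $2$, whereas ours grows like $1/\epsilon$. In our proof this growth comes from the factor $\ell!$ in the number of patterns. Is it necessary?
\item[2.] \emph{Explicit evaluation points.} The points $\bb$ used above depend on the pattern and have repeated entries, so they do not define codes. Can one efficiently construct, over a polynomial-size field, a single vector with distinct entries that avoids the bad sets of all patterns with $\lceil 2k-1+\epsilon n\rceil$ arcs?
\end{itemize}

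\begin{thebibliography}{99}

\bibitem{RS60}
I.~S. Reed and G.~Solomon, ``Polynomial codes over certain finite fields,'' \emph{J. Soc. Indust. Appl. Math.}, vol.~8, no.~2, pp.~300--304, 1960.

\bibitem{CGHL23}
K.~Cheng, V.~Guruswami, B.~Haeupler, and X.~Li, ``Efficient linear and affine codes for correcting insertions/deletions,'' \emph{SIAM J. Discrete Math.}, vol.~37, no.~2, pp.~748--778, 2023.

\bibitem{CST23}
R.~Con, A.~Shpilka, and I.~Tamo, ``Reed Solomon codes against adversarial insertions and deletions,'' \emph{IEEE Trans. Inform. Theory}, vol.~69, no.~5, pp.~2991--3000, 2023.

\bibitem{CGLZ25}
R.~Con, Z.~Guo, R.~Li, and Z.~Zhang, ``Random Reed--Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets,'' in \emph{Proc. ICALP}, 2025, pp.~60:1--60:21.

\bibitem{GZ23}
Z.~Guo and Z.~Zhang, ``Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets,'' in \emph{Proc. FOCS}, 2023.

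\bibitem{VHT26}
N.~Verma, C.~Hollanti, and R.~Tajeddine, ``Algebraic geometry codes approach the half-Singleton bound with constant field size,'' arXiv:2609.05017, 2026.

\bibitem{Shamir79}
A.~Shamir, ``How to share a secret,'' \emph{Comm. ACM}, vol.~22, no.~11, pp.~612--613, 1979.

\bibitem{Con25}
R.~Con, ``Anonymous Shamir's secret-sharing via Reed--Solomon codes against permutations, insertions, and deletions,'' \emph{IEEE Trans. Inform. Theory}, vol.~71, no.~12, pp.~9534--9547, 2025; arXiv:2412.17003.

\bibitem{ZSZG26}
Y.~Zhang, Y.~Sun, X.~Zhang, and G.~Ge, ``Random Reed--Solomon codes correcting permutations, insertions, and deletions over polynomial-size alphabets,'' arXiv:2606.22344, 2026.

\bibitem{GH00}
O.~Geil and T.~H{\o}holdt, ``Footprints or generalized Bezout's theorem,'' \emph{IEEE Trans. Inform. Theory}, vol.~46, no.~2, pp.~635--641, 2000.

\bibitem{ARS02}
R.~P. Anstee, L.~R\'onyai, and A.~Sali, ``Shattering news,'' \emph{Graphs Combin.}, vol.~18, pp.~59--73, 2002.

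\bibitem{UHV18}
J.~Unnikrishnan, S.~Haghighatshoar, and M.~Vetterli, ``Unlabeled sensing with random linear measurements,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, no.~5, pp.~3237--3253, 2018.

\end{thebibliography}
\end{document}
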